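\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\Om}{\mathcal{O}_m}
\newcommand{\ov}{\overline}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\diag}{diag}

\title[Random sections of $\ell_p^n$-balls in all dimensions]{The Central Limit Theorem for the volumes of random sections of $\ell_p^n$-balls in all dimensions}
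\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the volume of the section of $B_p^n$ by a uniform random subspace of dimension $k$ is asymptotically Gaussian for every $p\in(0,\infty]$, $p\ne2$, and every choice of $1\le k=k_n\le n-1$. The only exception is given by one-dimensional sections of the cube, for which the statement is false. For finite $p$ we also obtain convergence of all moments and the exact asymptotics of the variance. Earlier results required the dimension or the codimension to be fixed.
\end{abstract}

\section{Introduction}

Random sections of high dimensional bodies have been a basic tool of asymptotic geometric analysis since Milman's proof of Dvoretzky's theorem \cite{Mil}. The typical size of their volume is well understood in many cases. For the balls
\[
B_p^n=\{x\in\R^n\colon |x|_p\le1\},\qquad 0<p\le\infty,
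\]
Koldobsky and Lifshits \cite{KL} studied the average volume of sections and proved a concentration inequality. For general isotropic convex bodies and small codimension, the first order behaviour follows from the work of Eldan and Klartag \cite{EK}.

Much less is known about fluctuations. Paouris, Pivovarov and Zinn \cite{PPZ} proved a Central Limit Theorem for the volume of projections of the cube of fixed dimension. For a section of $B_p^n$ of dimension $k$ and codimension $d=n-k$, there are results at the two ends of the range. Adamczak, Pivovarov and Simanjuntak \cite{APS} proved the Central Limit Theorem for fixed $d$ and $p<2$, and for $d=1$ and all $p$. They left open the case $p>2$, $d\ge2$. Prochno, Th\"ale and Tuchel \cite{PTT} proved it for fixed $k$ and $1\le p<\infty$. We know of no such result, for any $p$, in which $k$ and $d$ both grow.

In this article we treat the whole range of parameters. Our results can be summarized as follows.
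\begin{itemize}
\item The Central Limit Theorem holds for all $p\neq2$ and all sequences $1\le k_n\le n-1$, provided $k_n\ge2$ when $p=\infty$. Neither restriction can be removed (Theorem \ref{thm:CLT}).
\item For $p<\infty$ the fluctuations of the volume, relative to its mean, are of order $d/n^{3/2}$ for every $k$. As $k\to\infty$, the constant is given by the kurtosis of an explicit distribution on the line (Theorem \ref{thm:var}).
\item The expansion from \cite{APS} for fixed codimension holds for all $p\in(0,\infty]\setminus\{2\}$, in all Wasserstein distances (Corollary \ref{cor:fixed}).
\end{itemize}

We view the volume as the Radon transform of $|\theta|_p^{-k}$ and expand it into spherical harmonics. Such expansions were used for random subspaces by Klartag and Regev \cite{KR}. When $k$ is at least a power of $n$, the harmonic of degree four dominates, and its asymptotic normality follows from Meckes' version of Stein's method \cite{Me}. The main difficulty is to discard the harmonics of high degree. For this we write the moments of the volume as integrals over positive definite matrices, with integrands that are log-concave along geodesics. This concavity comes from the work of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} for $p\ge1$ and from a theorem of Simon \cite{Si} for $p<1$. For smaller $k$ we pass to Gaussian matrices as in \cite{PPZ}. Low dimensional sections of the cube are then polars of symmetric Gaussian polytopes, so this part is related to the theorem of B\'ar\'any and Vu \cite{BV} in fixed dimension. Here we use an inequality of Last, Peccati and Schulte \cite{LPS}.

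Sections \ref{sec:not} and \ref{sec:main} contain the notation and the results, and Section \ref{sec:tools} the tools. The case $k\ge n^\varepsilon$ is treated in Section \ref{sec:large}. The case $k=n^{o(1)}$ is treated in Section \ref{sec:small} for $p<\infty$ and in Section \ref{sec:cube} for the cube. Section \ref{sec:end} completes the proofs.

\section{Notation}\label{sec:not}

Throughout, $n$ is large, $L=\log n$, $d=n-k$, $H$ is a Haar distributed $k$-dimensional subspace of $\R^n$, and
\[
V=\Vol_k(B_p^n\cap H).
\]
For a positive random variable $Y$ we write $\ov Y=Y/\E Y$. The Euclidean norm is $|\cdot|$, and $\sigma$ is the uniform probability measure on the unit sphere of the space at hand. By $g$ we denote a standard Gaussian variable and by $\He_l$ the monic Hermite polynomials. We put $(x)_m=x(x+1)\cdots(x+m-1)$.

Positive constants $C,c$ may depend on $p$ and on the constants in the standing assumption on $k$, such as $\varepsilon$ in $k\ge n^\varepsilon$. Other dependencies are shown by subscripts. A sequence is \emph{negligible} if it is $O(n^{-A})$ for every $A$. As in \cite{APS}, $Y_n=\Om(a_n)$ means that $Y_n/a_n$ is bounded in every $L_q$, $q<\infty$. Recall that weak convergence together with boundedness of all moments implies convergence in all Wasserstein distances $\Wass_q$.

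\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:CLT}
Let $p\in(0,\infty]\setminus\{2\}$ and $1\le k=k_n\le n-1$. If $p=\infty$, assume that $k_n\ge2$. Then, as $n\to\infty$,
\[
\frac{V-\E V}{\sqrt{\Var V}}\longrightarrow\mathcal N(0,1)
\]
in distribution. If $p<\infty$, or if $k_n\ge n^\varepsilon$ for some $\varepsilon>0$, the convergence holds in $\Wass_q$ for every $q\ge1$.
\end{theorem}

Since the sequence $k_n$ is arbitrary, the convergence is uniform in $k$.

\begin{remark}
For $p=2$ the volume is constant. For $p=\infty$ and $k=1$ it is distributed as $2|G|/|G|_\infty$, where $G$ is a standard Gaussian vector in $\R^n$. If $\p(|g|>r_0)=1/n$, then $r_0(|G|_\infty-r_0)$, and hence $r_0^2(1-r_0V/(2\sqrt n))$, converges to the Gumbel law. By convergence of types, no normalization gives a Gaussian limit.
\end{remark}

To describe the variance, let $w(x)=e^{-|x|^p}$ for $p<\infty$ and $w=\mathbf 1_{[-1,1]}$ for $p=\infty$. For $t\ge0$ put
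\[
Z(t)=\int_\R w(x)e^{-tx^2}dx,\qquad \mu_t(dx)=Z(t)^{-1}w(x)e^{-tx^2}dx.
\]
Writing $\E_t$ for the expectation with $X\sim\mu_t$, define
\[
v_t=\E_tX^2,\qquad \beta(t)=2tv_t,\qquad \alpha(t)=1-\beta(t),\qquad \kappa(t)=\frac{\E_tX^4}{v_t^2}-3 .
\]
By Lemma \ref{le:1d} below, $\alpha$ is a bijection from $[0,\infty)$ onto $(0,1]$. We set $\kappa_p(a)=\kappa(\alpha^{-1}(a))$. This function has no zeros when $p\ne2$.

\begin{theorem}\label{thm:var}
Let $p\ne2$. If $p<\infty$ and $k\to\infty$, or if $p=\infty$ and $k\ge n^\varepsilon$, then
\begin{equation}\label{eq:var}
\frac{\Var V}{(\E V)^2}\sim\frac{d(d+2)}{8nk^2}\,\kappa_p\Big(\frac kn\Big)^2 .
\end{equation}
If $p<\infty$ and $k$ is fixed, then $\Var V/(\E V)^2\sim s_{p,k}^2/n$, where
\[
s_{p,k}^2=\frac{k^2}{p^2}\bigg(\frac{\Gamma(k/2)\Gamma(k/2+p)}{\Gamma((k+p)/2)^2}-1\bigg)-\frac k2>0 .
\]
In particular, for $p<\infty$ we have $\Var V/(\E V)^2\asymp d^2/n^3$ uniformly in $k$.
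\end{theorem}

For $p\geq 1$ the constant $s_{p,k}^2$ agrees with the one found in \cite{PTT}. For the cube and $k=n^{o(1)}$ we claim neither a formula for the variance nor convergence of moments of order greater than two.

\begin{cor}\label{cor:fixed}
Let $p\in(0,\infty]\setminus\{2\}$, let $d$ be fixed, and put $a_{p,d}=(Z(0)^2/(2\pi v_0))^{d/2}$. Then, in every $\Wass_q$,
\[
n^{3/2}\bigg(\frac{V}{\Vol_{n-d}(B_p^{n-d})}-a_{p,d}\Big(1+\frac{d(d+2)\kappa(0)}{8n}\Big)\bigg)\longrightarrow\mathcal N\Big(0,\frac{d(d+2)}8a_{p,d}^2\,\kappa(0)^2\Big).
\]
\end{cor}

For $p<\infty$ we have $Z(0)=2\Gamma(1+1/p)$, $v_0=\Gamma(3/p)/\Gamma(1/p)$ and $\kappa(0)=\Gamma(5/p)\Gamma(1/p)/\Gamma(3/p)^2-3$. For the cube these numbers are $2$, $1/3$ and $-6/5$.

\begin{remark}
The variance in Theorem 3.1 of the arXiv version of \cite{APS} has the factor $d(d+5)$ where ours has $2d(d+2)$. The two agree only for $d=1$. The variance of $\sum_{i\ne j}(g_i^2-1)(g_j^2-1)$ is $8d(d-1)$, but it is counted there as $4d(d-1)$. After this correction the formulas coincide.
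\end{remark}

\section{Tools}\label{sec:tools}

From now on $p\ne2$, unless stated otherwise. For $x\in\R^m$ we write $w(x)=\prod_iw(x_i)$.

\subsection{The measures $\mu_t$}
Let $c_l(t)=\E_t\He_l(X/\sqrt{v_t})/\sqrt{l!}$. Thus $c_0=1$, $c_1=c_2=c_3=0$ and $c_4=\kappa/\sqrt{24}$.

\begin{lemma}\label{le:1d}
\begin{enumerate}[(i)]
\item $v_t\asymp(1+t)^{-1}$ and $\E_t|X|^j\le C_jv_t^{j/2}$. For $t\ge1$ we have $\alpha\asymp t^{-p/2}$ if $p<\infty$, and $\alpha\asymp\sqrt t\,e^{-t}$ if $p=\infty$.
\item $t\beta'=\alpha\beta-\beta^2\kappa/2$ and $c\,\alpha\beta\le t\beta'\le\beta$.
\item $\kappa$ is bounded and has no zeros. As $a\to0$, $\kappa_p(a)\sim(2-p)a$ if $p<\infty$, and $\kappa_\infty(a)\sim-2a\log(1/a)$.
\item $|c_l|\le(lL)^{Cl}(\alpha+1/n)$ for $l\ge1$. In particular $t\beta'\le L^C(\alpha+1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t\to\infty$, the variable $\sqrt{2t}X$ converges to $g$ with all moments. Integration by parts gives $\alpha=p\,\E_t|X|^p$ for $p<\infty$ and $\alpha=2e^{-t}/Z(t)$ for $p=\infty$. This proves (i).

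Since $\frac d{dt}\E_tF=-\Cov_t(F,X^2)$, we have $t\beta'=\beta-2t^2\Var_t(X^2)$. This gives the identity and the upper bound in (ii). Differentiating the formulas for $\alpha$, we get
\[
\frac{t\beta'}{\alpha\beta}=\frac{\Cov_t(|X|^p,X^2)}{2\E_t|X|^p\,\E_tX^2}\quad(p<\infty),\qquad \frac{t\beta'}{\alpha\beta}=\frac1{2v_t}-\frac12\quad(p=\infty).
\]
Both right-hand sides are positive and continuous on $[0,\infty)$. As $t\to\infty$, the first tends to $p/2$ and the second is asymptotic to $t$. This gives the rest of (ii) and the asymptotics in (iii).

Let $\Delta$ be the difference of the densities of $\mu_t$ and $\mathcal N(0,v_t)$. As a function of $x^2$, the logarithm of their ratio is strictly convex or strictly concave. For the cube it is affine on $[0,1]$ and then equal to $-\infty$. So $\Delta$ changes sign at most twice on $(0,\infty)$. It therefore cannot be orthogonal to all of $1,x^2,x^4$, and $\kappa(t)\neq0$.

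For $t\le1$, (iv) follows from $\alpha,v_t\ge c$ and $\E_t|X|^j\le(2j)^{Cj}$. For $t\ge1$ put $u(y)=1-w(y/\sqrt{2t})$. The density of $\sqrt{2t}X$ with respect to the law of $g$ is $(1-u)/(1-\E u(g))$. Here $1-\E u(g)\ge c$, and $\E u(g)\le C\alpha$ by (i). Splitting at $|g|=L$ gives $\E u(g)|g|^j\le(jL)^{Cj}(\alpha+1/n)$. Also $|\beta^{-j/2}-1|\le C^j\alpha$. Hence the $j$-th moments of $X/\sqrt{v_t}$ and $g$ differ by at most $(jL)^{Cj}(\alpha+1/n)$. It remains to note that $\E\He_l(g)=0$ and that the absolute values of the coefficients of $\He_l$ sum to at most $l!$.
\end{proof}

\subsection{A concavity property}
For a positive definite $r\times r$ matrix $T$ let $Z_r(T)=\int_{\R^r}w(x)e^{-\langle Tx,x\rangle}dx$. We use two known results.
\begin{enumerate}[(A)]
\item If a probability measure has an even log-concave density with respect to the standard Gaussian measure, then $\Var F\le\frac12\E|\nabla F|^2$ for smooth even $F$ \cite[Lemma 2 and its proof]{CFM}.
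\item If $0<\gamma\le1/2$ and $\E e^{-sY}=e^{-s^\gamma}$ for all $s\geq0$, then $\log Y$ has a log-concave density \cite{Si}.
\end{enumerate}
For $p<1$ the next proof follows the use of Gaussian mixtures in \cite{ENT,NT}.

\begin{lemma}\label{le:conc}
For $t>0$ and a symmetric matrix $A$, the function $s\mapsto\log Z_r(te^{sA})$ is concave. Consequently $Z_r(T)\le Z((\det T)^{1/r})^r$.
\end{lemma}

\begin{proof}
Let $p\ge1$ and $T=te^{sA}$. Let $x$ have density proportional to $w(x)e^{-\langle Tx,x\rangle}$ and put $y=(2T)^{1/2}x$. The second derivative in question is $\frac14\Var\langle Ay,y\rangle-\frac12\E|Ay|^2$. It is nonpositive by (A).

Let $p<1$ and let $Y_i$ be independent and as in (B), with $\gamma=p/2$. Then
\[
Z_r(te^{sA})=\pi^{r/2}\,\E\det\big(te^{sA}+\diag(Y_1,\dots,Y_r)\big)^{-1/2}.
\]
By the Cauchy--Binet formula, $\det(te^{sA}+\diag(e^{y_i}))$ is a nonnegative combination of exponentials of linear forms in $(s,y)$, so it is log-convex. Now apply (B) and Pr\'ekopa's theorem on marginals.

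For the last claim write $T=te^A$ with $\tr A=0$. The derivative at $s=0$ is $-tv_t\tr A=0$.
\end{proof}

\subsection{Moments of the volume}
Let $I=\int_Hw=\Gamma(1+k/p)V$, and let $\omega_m$ be the surface area of $S^{m-1}$. The linear Blaschke--Petkantschin formula (see \cite[Section 7.2]{SW}) gives, for $r\le k$,
\[
\E I^r=\prod_{i=0}^{r-1}\frac{\omega_{k-i}}{\omega_{n-i}}\int_{\R^{n\times r}}w(X)\det(X^{\top}X)^{-d/2}dX .
\]
For $r\le d$ and positive definite $S$ we also have the Wishart integral
\begin{equation}\label{eq:wishart}
\int_{T>0}(\det T)^{(d-r-1)/2}e^{-\tr TS}dT=(\det S)^{-d/2}\,\pi^{r(r-1)/4}\prod_{i=0}^{r-1}\Gamma\Big(\frac{d-i}2\Big).
\end{equation}
Hence, for $r\le\min(k,d)$,
\begin{equation}\label{eq:mom}
\E I^r=\gamma_r\int_{T>0}(\det T)^{(d-r-1)/2}Z_r(T)^ndT,\qquad \gamma_1=\frac{\pi^{-d/2}\Gamma(n/2)}{\Gamma(k/2)\Gamma(d/2)},\qquad\gamma_r\le n^{C_r}\gamma_1^r .
\end{equation}

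\begin{lemma}\label{le:crude}
For every positive integer $r$ we have $\E\ov V^r\le n^{C_r}$, uniformly in $1\le k\le n-1$.
\end{lemma}

\begin{proof}
Put $n_0=r(r+1)+2$. Since $n^{-C}\le|\theta|_p\le n^C$ on $S^{n-1}$, we have $\ov V\le n^{Ck}$. This settles the case $k\le n_0$.

By the Cauchy--Binet formula, the projection of $H$ onto some $k$ coordinates has Jacobian at least $\binom nd^{-1/2}$. As $w\le1$, this gives $I\le n^{d/2}Z(0)^k$. If $d\le n_0$, then restricting \eqref{eq:mom} with $r=1$ to $t\le1/n$ gives $\E I\ge n^{-C_r}Z(0)^k$, which settles this case.

Now let $k,d>n_0$. A unit top eigenvector of $T$ has a coordinate of size at least $r^{-1/2}$. Integrating over that coordinate first, we get $Z_r(T)\le C_r(1+\|T\|)^{-1/2}$. Thus $\int Z_r(T)^{n_0}dT\le C_r$. By Lemma \ref{le:conc}, the integral in \eqref{eq:mom} is at most $C_rM^r$, where
\[
M=\max_{t>0}t^{(d-r-1)/2}Z(t)^{n-n_0}.
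\]
At the maximizer $t_1$ we have $\beta(t_1)=(d-r-1)/(n-n_0)\in[1/n,1-1/n]$. So $n^{-C}\le t_1\le n^C$ and $Z(t_1)\ge n^{-C}$. Integrating over $[(1-1/n)t_1,t_1]$ gives $\int_0^\infty t^{d/2-1}Z(t)^ndt\ge n^{-C_r}M$. The lemma follows from \eqref{eq:mom}.
\end{proof}

\subsection{The Radon transform}
For a function $h$ on $S^{n-1}$, let $\Ra h(H)$ be its average over $S^{n-1}\cap H$. Let $f=f^{(k)}$ be the probability density on $(S^{n-1},\sigma)$ proportional to $|\theta|_p^{-k}$. In polar coordinates, $\ov V=\Ra f$.

Let $k\ge2$ and write $\rho=\langle\theta,\theta'\rangle$. Two independent uniform points of $S^{n-1}\cap H$ have, after averaging over $H$, the density
\[
K(\rho)=K^{(k)}(\rho)=b_k(1-\rho^2)^{-d/2},\qquad b_k=\frac{\Gamma(k/2)\Gamma((n-1)/2)}{\Gamma((k-1)/2)\Gamma(n/2)}\in[1/n,1],
\]
with respect to $\sigma\otimes\sigma$. By the Funk--Hecke formula \cite{Gr}, $\Ra$ maps spherical harmonics of different degrees to orthogonal variables. For $h$ of degree $2m$ we have $\|\Ra h\|_2^2=\lambda_{2m}\|h\|_2^2$, where
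\begin{equation}\label{eq:lambda}
\lambda_{2m}=\frac{(1/2)_m(d/2)_m}{(k/2)_m((n-1)/2)_m}.
\end{equation}
Indeed, $\lambda_{2m}$ is the mean of the normalized Gegenbauer polynomial
\[
\frac{(-1)^m(1/2)_m}{((n-1)/2)_m}\,{}_2F_1(-m,m+n/2-1;1/2;\rho^2)
\]
under $K$. Since $\rho^{2i}$ has mean $(1/2)_i/(k/2)_i$, formula \eqref{eq:lambda} is the Chu--Vandermonde identity.

Let $f_j$ be the component of $f$ of degree $j$. As $f$ is invariant under signed permutations of coordinates, $f_j=0$ for odd $j$ and for $j=2$. For the same reason $f_4$ is a multiple of
\[
h_4(x)=\sum_{i=1}^nx_i^4-\frac3{n+2}|x|^4 .
\]

\subsection{Analysis on the rotation group}
We regard functions of $H$ as functions on $SO(n)$. Let $\partial_{ij}$ be the derivative along rotations in the $(e_i,e_j)$-plane, and put $|\nabla F|^2=\sum_{i<j}(\partial_{ij}F)^2$. The Laplacian is $\sum_{i<j}\partial_{ij}^2$, and the Ricci curvature is $(n-2)/2$. If $h$ is a harmonic of degree $j$, then $\Ra h$ is an eigenfunction with eigenvalue $-j(j+n-2)$. The Bakry--\'Emery criterion and hypercontractivity \cite[Chapters 4 and 5]{BGL} therefore give
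\begin{equation}\label{eq:hyper}
\Var F\le\frac Cn\E|\nabla F|^2,\qquad \|\Ra h\|_q\le C_q^j\|\Ra h\|_2\quad(j\le n).
\end{equation}
By Meckes' theorem \cite{Me}, a nonconstant eigenfunction $F$ satisfies
\begin{equation}\label{eq:meckes}
d_{TV}\big(F/\|F\|_2,g\big)\le\frac{2\sqrt{\Var|\nabla F|^2}}{\E|\nabla F|^2}.
\end{equation}

\subsection{Poisson functionals}
Let $F$ be a bounded nonconstant function of a Poisson process with finite intensity measure $\lambda$. Let $D_xF$ be the increment of $F$ when the point $x$ is added, and $D^2_{x,x'}=D_xD_{x'}$. By \cite[Theorem 1.1]{LPS} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:LPS}
\Wass_1\Big(\frac{F-\E F}{\sqrt{\Var F}},g\Big)\le\frac{4\sqrt{J_1}+\sqrt{J_2}}{\Var F}+\frac{J_3}{(\Var F)^{3/2}},
\end{equation}
where
\begin{gather*}
J_1=\int\|D_{x_1}F\|_4\|D_{x_2}F\|_4\|D^2_{x_1,x_3}F\|_4\|D^2_{x_2,x_3}F\|_4\,d\lambda^3,\\
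J_2=\int\|D^2_{x_1,x_3}F\|_4^2\|D^2_{x_2,x_3}F\|_4^2\,d\lambda^3,\qquad J_3=\int\|D_xF\|_3^3\,d\lambda .
\end{gather*}

\section{Proof of Theorems \ref{thm:CLT} and \ref{thm:var} for $k\ge n^\varepsilon$}\label{sec:large}

In this section $p\in(0,\infty]\setminus\{2\}$ and $n^\varepsilon\le k\le n-1$.

\subsection{Concentration of the overlap}
Let $\Q$ be the measure $K(\rho)f(\theta)f(\theta')\sigma(d\theta)\sigma(d\theta')$. Its total mass is $\E\ov V^2\le n^C$. For $1\le j\le k-2$ we have $f^{(k)}\le n^{Cj}f^{(k-j)}$ and $(1-\rho^2)^{-j/2}K^{(k)}\le nK^{(k-j)}$. So Lemma \ref{le:crude} in dimension $k-j$ gives
\begin{equation}\label{eq:neg}
\int(1-\rho^2)^{-j/2}d\Q\le n^{Cj}.
\end{equation}

\begin{lemma}\label{le:overlap}
For every $\delta>0$, the $\Q$-measure of $E=\{|\rho|>n^\delta k^{-1/2}\}$ is negligible.
\end{lemma}

\begin{proof}
We use the Marcinkiewicz--Zygmund inequality $\|\sum_{i\le n}(\xi_i-\E\xi_i)\|_j\le C\sqrt{jn}\|\xi_1\|_j$, valid for i.i.d.\ $\xi_i$ and $j\geq2$.

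\emph{Small codimension.} Let $X,Y$ be independent with law $\mu_0^{\otimes n}$. The density of $X/|X|$ is $f^{(n)}$, and $f\le n^{Cd}f^{(n)}$. The variables $X_1Y_1$ and $X_1^2$ have $L_j$ norms at most $j^C$. Optimizing over $j$ in Markov's inequality, we find $\eta=\eta(p,\delta)\in(0,1/2)$ with
\[
\p\big(|\langle X,Y\rangle|>n^{\delta-1/2}|X||Y|\big)\le\exp(-n^{2\eta}).
\]
If $d\le n^\eta$, then by the Cauchy--Schwarz inequality and \eqref{eq:neg} with $j=d$,
\[
\Q(E)^2\le\int K\,d\Q\cdot\iint_Ef(\theta)f(\theta')\,d\sigma\, d\sigma\le n^{Cd}\exp(-n^{2\eta}).
\]
This is negligible.

\emph{Large codimension.} Let $d>n^\eta$. Choose $t$ with $\beta(t)=d/n$, and write $\alpha,\beta$ for the values at this $t$. Put $N=n\alpha\beta=kd/n$. Fix $\delta'\in(0,\delta/2)$ such that $N\ge n^{4\delta'}$ for large $n$, and put $\epsilon_n=n^{\delta'}N^{-1/2}\le n^{-\delta'}$.

In polar coordinates one sees that $\Q$, once normalized, is the law of the directions of the two columns of an $n\times2$ matrix $X$ with density proportional to $w(X)\det(X^\top X)^{-d/2}$. By \eqref{eq:wishart}, $X$ can be sampled in two steps. First draw $T$ with density proportional to $(\det T)^{(d-3)/2}Z_2(T)^n$. Then draw the rows of $X$ independently, with density proportional to $w(x)e^{-\langle Tx,x\rangle}$.

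Write $T=te^A$, and let $\|A\|$ be the Hilbert--Schmidt norm. We have $(\det T)^{-3/2}dT=J(A)dA$, where $J(A)=\sinh(\ell)/\ell$ and $2\ell$ is the gap between the eigenvalues of $A$. In particular $1\le J(A)\le e^{\|A\|}$. The density of $A$ is proportional to $Je^{\Psi}$, where
\[
\Psi(A)=\frac d2\tr A+n\log\frac{Z_2(te^A)}{Z(t)^2}.
\]
For $\|A\|=1$ let $\phi(s)=\Psi(sA)$. This function is concave by Lemma \ref{le:conc}. Direct differentiation and Lemma \ref{le:1d}(ii) give
\[
\phi(0)=\phi'(0)=0,\qquad\phi''(0)=-\frac n2\big(t\beta'(t)(A_{11}^2+A_{22}^2)+2\alpha\beta A_{12}^2\big)\le-cN .
\]
We claim that
\begin{equation}\label{eq:third}
|\phi'''(s)|\le L^CN\qquad\text{for }|s|\le1/L .
\end{equation}
It suffices to write $\phi$ as an affine function plus $n\log F$, with $F\ge c$ and $|F^{(j)}|\le L^C\alpha\beta$ for $j=1,2,3$.

If $t\le1$, take $F(s)=Z_2(te^{sA})$. Then $F\geq c$ and $|F^{(j)}|\le Ct\le C\alpha\beta$. If $t>1$, take $F(s)=\E w(Y/\sqrt{2t})\geq c$, where $Y\sim\mathcal N(0,e^{-sA})$. Differentiating the Gaussian density in the integral for $1-F$, we get
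\[
|F^{(j)}(s)|\le C\,\E\big(1-w(Y/\sqrt{2t})\big)(1+|Y|^6).
\]
For $p<\infty$ this is at most $Ct^{-p/2}\le C\alpha$. For $p=\infty$ we have $t\le CL$, because $\alpha\ge1/n$. The right-hand side is then at most $Ct^3\exp(-te^{-|s|})\le CL^3\alpha$. As $\beta\ge c$ for $t>1$, this proves \eqref{eq:third}.

By Taylor's formula $\phi(\epsilon_n)\le-cn^{2\delta'}$. By concavity $\Psi(A)\le-cn^{2\delta'}\|A\|/\epsilon_n$ whenever $\|A\|\ge\epsilon_n$. On the other hand, $0\le-tZ'/Z\le1/2$ implies that $\Psi\ge-C$ for $\|A\|\le1/n$. Hence $\p(\|A\|>\epsilon_n)$ is negligible.

Now condition on $A$ with $\|A\|\le\epsilon_n$. The law of a row $(x_1,x_2)$ is at most $C\mu_{t/2}^{\otimes2}$, so $x_a/\sqrt{v_t}$ has bounded moments of every order. The same holds with $sA$ in place of $A$, for $0\le s\le1$. Moreover
\[
\Big|\frac d{ds}\E\frac{x_ax_b}{v_t}\Big|=\Big|\Cov\Big(\frac{x_ax_b}{v_t},t\langle Ae^{sA}x,x\rangle\Big)\Big|\le C\beta\epsilon_n\le Cn^{\delta'}k^{-1/2}.
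\]
So $\E x_ax_b/v_t=\delta_{ab}+O(\beta\epsilon_n)$. By the Marcinkiewicz--Zygmund and Markov inequalities, $|\rho|\le Cn^{\delta'}k^{-1/2}$ outside an event of negligible probability, uniformly in $A$. Since $\Q$ has mass at most $n^C$, the lemma follows.
\end{proof}

\subsection{Harmonics of high degree}

\begin{lemma}\label{le:high}
For every $\delta>0$, the sum $\sum_{j>n^\delta}\|\Ra f_j\|_2^2$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $\delta<\varepsilon$. Put $u=\rho^2/(1-\rho^2)$ and $K_i=(ku)^iK$. As a zonal function, $K_i$ is a multiple of the restriction to the sphere of $x_1^{2i}(x_2^2+\dots+x_n^2)^{-d/2-i}$, which is homogeneous of degree $-d$. Its spherical Laplacian is therefore
\[
\Delta K_i=\Big(2i(2i-1)\Big(1+\frac1u\Big)-(d+2i)(k-3-2i)(1+u)+d(k-2)\Big)K_i .
\]
The terms of order $dk$ in the coefficient of $K_i$ cancel. So $\Delta K_i$ is a combination of $K_{i-1},K_i,K_{i+1}$ with coefficients bounded by $C_in$, the first being absent for $i=0$. For a fixed integer $s$ this gives
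\[
|\Delta^sK|\le C_sn^s(1+ku)^sK .
\]
We have $(1-\rho^2)^{(n-3)/2}K_i=O((1-\rho^2)^{(k-3)/2-i})$ near $\rho=\pm1$, and $k\to\infty$. So for large $n$ we may integrate by parts $2s$ times in the Funk--Hecke formula without boundary terms. Thus the integrable kernel $(-\Delta)^sK$ has eigenvalues $(j(j+n-2))^s\lambda_j$, and
\[
\sum_jj^s\|\Ra f_j\|_2^2\le C_s\int(1+ku)^sd\Q .
\]
If $|\rho|\le n^{\delta/4}k^{-1/2}$, then $ku\le2n^{\delta/2}$. The integral over the remaining set is negligible by the Cauchy--Schwarz inequality, \eqref{eq:neg} and Lemma \ref{le:overlap}. Hence the sum in the lemma is at most $C_sn^{C-s\delta/2}$, with $C$ independent of $s$.
\end{proof}

\subsection{Harmonics of low degree}
Let $\Pi$ be the probability measure on $(0,\infty)$ proportional to $t^{d/2-1}Z(t)^ndt$. For smooth $\phi$ with $\phi$ and $t\phi'$ bounded, integration by parts gives
\begin{equation}\label{eq:ibp}
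\E_\Pi(n\beta-d)\phi=2\E_\Pi\, t\phi' .
\end{equation}
Put $\tilde\alpha=\alpha+1/n$. Taking $\phi=\beta^j$ and $\phi=\tilde\alpha^j$, and using Lemma \ref{le:1d}(ii) and (iv), we obtain for $j\geq0$
\begin{equation}\label{eq:rec}
\E_\Pi\beta^{j+1}\le\frac{d+2j}n\E_\Pi\beta^j,\qquad\E_\Pi\tilde\alpha^{j+1}\le\frac{k+1+jL^C}n\E_\Pi\tilde\alpha^j .
\end{equation}
Let $h$ be a homogeneous harmonic polynomial of degree $2m$. We use polar coordinates and the identity $\Gamma(a)|x|^{-2a}=\int_0^\infty t^{a-1}e^{-t|x|^2}dt$. They give, with $X\sim\mu_t^{\otimes n}$,
\begin{equation}\label{eq:coef}
\int hf\,d\sigma=\frac{\int h(x)|x|^{-d-2m}w(x)dx}{\int|x|^{-d}w(x)dx}=\frac{\E_\Pi\big[\beta^m\,\E_th(X/\sqrt{v_t})\big]}{2^m(d/2)_m}.
\end{equation}

\begin{lemma}\label{le:low}
There is $\delta>0$ such that $\|\Ra f_{2m}\|_2^2\le d^2n^{-3}k^{-m/7}$ for $3\le m\le n^\delta$.
\end{lemma}

\begin{proof}
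A homogeneous harmonic polynomial lies in a single Wiener chaos. Thus
\[
h=\sum_{|\nu|=2m}a_\nu\prod_i\frac{\He_{\nu_i}(x_i)}{\sqrt{\nu_i!}},\qquad\sum_\nu a_\nu^2=4^m(n/2)_{2m}\|h\|_{L_2(\sigma)}^2 .
\]
Applying the Cauchy--Schwarz inequality twice in \eqref{eq:coef}, we get
\[
\|f_{2m}\|_2^2\le\frac{(n/2)_{2m}}{(d/2)_m^2}\,\E_\Pi\beta^{2m}\cdot\E_\Pi\sum_{|\nu|=2m}\prod_ic_{\nu_i}^2 .
\]
In a nonzero term every positive $\nu_i$ is at least $4$, so there are $j\le m/2$ of them. For a given $j$ there are at most $4^mn^j$ such $\nu$. Lemma \ref{le:1d}(iv) and \eqref{eq:rec} therefore give
\[
\|f_{2m}\|_2^2\le(mL)^{Cm}\max_{1\le j\le m/2}\Big(\frac{k^2}n\Big)^j\le(mL)^{Cm}\frac{k^2}n\,k^{(m-2)/2}.
\]
By \eqref{eq:lambda}, $\lambda_{2m}\le m^{Cm}(d/(kn))^m\le m^{Cm}d^2n^{-2}k^{-m}$. Hence
\[
\|\Ra f_{2m}\|_2^2\le d^2n^{-3}(mL)^{Cm}k^{-(m-2)/2}.
\]
Finally $(m-2)/2\ge m/6$, and $(mL)^C\le k^{1/42}$ for $m\le n^\delta$ if $\delta$ is small.
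\end{proof}

\subsection{The harmonic of degree four}

\begin{lemma}\label{le:four}
$\|\Ra f_4\|_2^2$ is asymptotic to the right-hand side of \eqref{eq:var}. In particular $\|\Ra f_4\|_2\ge cdn^{-3/2}$.
\end{lemma}

\begin{proof}
The polynomial $h_4$ is the harmonic projection of $\sum x_i^4$. Its second Gaussian moment is $24n(n-1)/(n+2)$, so $\|h_4\|_{L_2(\sigma)}^2\sim24n^{-3}$. Also $\E_th_4(X/\sqrt{v_t})=n(n-1)\kappa/(n+2)$. By \eqref{eq:coef},
\[
\int h_4f\,d\sigma=\frac{n(n-1)}{(n+2)d(d+2)}\,\E_\Pi\beta^2\kappa .
\]
Taking $\phi=1$ and $\phi=\beta$ in \eqref{eq:ibp} gives $\E_\Pi\beta=d/n$ and $\E_\Pi\beta^2(n+2+\kappa)=d(d+2)/n$. So $\E_\Pi\beta^2\sim d(d+2)/n^2$, and $\E_\Pi\beta^4\le C(\E_\Pi\beta^2)^2$ by \eqref{eq:rec}. The same choices of $\phi$ give
\[
\E_\Pi(\alpha-k/n)^2=\frac2n\E_\Pi\, t\beta'\le L^Ck/n^2 .
\]
Thus $n\alpha/k\to1$ in $L_2(\Pi)$. By Lemma \ref{le:1d}(iii), $\kappa/\kappa_p(k/n)$ tends to $1$ in probability and is bounded in absolute value by $C(1+n\alpha/k)$. So it tends to $1$ in $L_2(\Pi)$, and
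\[
\E_\Pi\beta^2\kappa\sim\kappa_p(k/n)\,d(d+2)/n^2 .
\]
It follows that $\|f_4\|_2^2\sim n\kappa_p(k/n)^2/24$. It remains to use $\lambda_4\sim3d(d+2)/(k^2n^2)$ and $|\kappa_p(a)|\ge ca$.
\end{proof}

\begin{lemma}\label{le:stein}
$d_{TV}(\Ra h_4/\|\Ra h_4\|_2,g)\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $H$ and $Y=\sum_i(P_{ii}-k/n)^2$. We have
\[
\Ra h_4=\frac3{k(k+2)}\sum_iP_{ii}^2-\frac3{n+2}=\frac{3(Y-\E Y)}{k(k+2)} .
\]
Hence $Y-\E Y$ is an eigenfunction with eigenvalue $-4(n+2)$, and $\Var Y\asymp k^2d^2/n^5$ by \eqref{eq:lambda}. Since $Y$ is unchanged when $H$ is replaced by $H^\perp$, we may assume that $1\le k\le n/2$. Put
\[
\Phi=|\nabla Y|^2=16\sum_{i<j}P_{ij}^2(P_{ii}-P_{jj})^2 .
\]
Then $\E\Phi=4(n+2)\Var Y\asymp k^2/n^2$.

For a unit vector $e$, the variable $\langle Pe,e\rangle$ has the law $\mathrm{Beta}(k/2,d/2)$. By polarization, $P_{ii}-k/n$ and $P_{ij}$, $i\ne j$, are $\Om(\sqrt k/n)$. Let $B$ be the Euclidean gradient of the polynomial $\Phi$ at $P$, in the space of symmetric matrices. Its entries satisfy $B_{ij}=\Om(k^{3/2}/n^3)$ for $i\ne j$ and $B_{ii}=\Om(k^{3/2}/n^2)$. Therefore
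\[
\E|\nabla\Phi|^2=2\E\|PB-BP\|_{HS}^2\le C\sum_{i\ne j}\E B_{ij}^2+C\sum_i\E P_{ii}B_{ii}^2\le\frac{Ck^4}{n^4}.
\]
By \eqref{eq:hyper}, $\Var\Phi\le Ck^4/n^5$. Now apply \eqref{eq:meckes}.
\end{proof}

\subsection{Conclusion}
Take $\delta<1/2$ as in Lemma \ref{le:low} and write
\[
\ov V-1=\Ra f_4+\sum_{3\le m\le n^\delta}\Ra f_{2m}+R .
\]
Fix $q\ge2$. By \eqref{eq:hyper} and Lemmas \ref{le:low} and \ref{le:four}, the $L_q$ norm of the middle sum is at most
\[
dn^{-3/2}\sum_{m\ge3}C_q^mk^{-m/14}=o(\|\Ra f_4\|_2).
\]
Also $\|\Ra f_4\|_q\le C_q\|\Ra f_4\|_2$. These bounds and Lemma \ref{le:crude} show that $\|R\|_{2q}\le n^{C_q}$. By Lemma \ref{le:high}, $\|R\|_2$ is negligible, and by H\"older's inequality so is $\|R\|_q$. Thus
\[
\|\ov V-1-\Ra f_4\|_q=o(\|\Ra f_4\|_2).
\]
Lemmas \ref{le:four} and \ref{le:stein} now give \eqref{eq:var} and the Central Limit Theorem in every $\Wass_q$.

\section{Proof of Theorems \ref{thm:CLT} and \ref{thm:var} for $k=n^{o(1)}$ and $p<\infty$}\label{sec:small}

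Let $G_1,G_2,\dots$ be independent standard Gaussian vectors in $\R^k$, and let $\G$ be the matrix with rows $G_1,\dots,G_n$. We take $H$ to be the range of $\G$; it is independent of $\G^\top\G$. For every $p\in(0,\infty]$, including $p=2$, put
\[
W_p=\int_{S^{k-1}}|\G\theta|_p^{-k}\sigma(d\theta).
\]
Up to a constant this is the volume of $\G^{-1}(B_p^n)$, which equals $V\det(\G^\top\G)^{-1/2}$. So $W_2$ is independent of $V$, and
\begin{equation}\label{eq:factor}
\ov W_p-\ov W_2=(\ov V-1)\ov W_2 .
\end{equation}

\begin{lemma}\label{le:lin}
For $p\in(0,\infty)$, including $p=2$, and $k=n^{o(1)}$,
\[
\ov W_p=1-\frac k{pn}\sum_{i=1}^n\Big(\frac{|G_i|^p}{\E|G_1|^p}-1\Big)+\Om\Big(\frac{k^2}n\Big).
\]
\end{lemma}

\begin{proof}
Let $S_\theta=|\G\theta|_p^p/(n\E|g|^p)$. It is an average of $n$ i.i.d.\ nonnegative variables with mean one. Hence $S_\theta-1=\Om(n^{-1/2})$ and $\p(S_\theta\le1-u)\le e^{-cnu^2}$. Bounding the Gaussian density by its maximum, we also get $\p(S_\theta\le u)\le(Cu)^{n/p}$. The last two bounds give $\E S_\theta^{-b}\le C$ for $0\le b\le\sqrt n$. By Taylor's formula,
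\[
\Big|S_\theta^{-k/p}-1+\frac kp(S_\theta-1)\Big|\le Ck^2(S_\theta-1)^2\big(1+S_\theta^{-k/p-2}\big)=\Om(k^2/n).
\]
Integrate over $\theta$ and divide by the mean, which is $1+O(k^2/n)$.
\end{proof}

In particular $\|\ov W_2-1\|_q\le n^{-1/2+o(1)}$ for every $q$. By \eqref{eq:factor} and independence, we may replace $\ov V-1$ by $\ov W_p-\ov W_2$ in both theorems. This reduction is also valid for $p=\infty$.

For $p<\infty$, Lemma \ref{le:lin} gives
\[
\ov W_p-\ov W_2=\frac1n\sum_{i=1}^n\zeta(G_i)+\Om\Big(\frac{k^2}n\Big),\qquad\zeta(x)=\frac{|x|^2-k}2-\frac kp\Big(\frac{|x|^p}{\E|G_1|^p}-1\Big).
\]
The moments of the $\chi^2$ distribution give $\Var\zeta(G_1)=s_{p,k}^2$. This is positive, since $\zeta$ is not constant for $p\ne2$. Put $U=|G_1|^2/k-1=\Om(k^{-1/2})$. Expanding $(1+U)^{p/2}$ to second order, we get
\[
\zeta(G_1)=\frac{2-p}8\,k(U^2-\E U^2)+\Om(k^{-1/2}).
\]
So $\zeta(G_1)=\Om(1)$ uniformly in $k$, and $s_{p,k}^2\to(p-2)^2/8$ as $k\to\infty$. Lyapunov's theorem and the Marcinkiewicz--Zygmund inequality now give the Central Limit Theorem in every $\Wass_q$, with $\Var\ov V\sim s_{p,k}^2/n$. If $k\to\infty$, this agrees with \eqref{eq:var} by Lemma \ref{le:1d}(iii).

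\section{Proof of Theorem \ref{thm:CLT} for $2\le k=n^{o(1)}$ and $p=\infty$}\label{sec:cube}

We must show that $\ov W_\infty-\ov W_2$, divided by its standard deviation, is asymptotically Gaussian. Put
\[
a(r)=\p(|g|>r),\qquad\psi_r(x)=\sigma\{\theta\in S^{k-1}\colon|\langle x,\theta\rangle|>r\},
\]
so that $\E\psi_r(G_1)=a(r)$. Norms and moments of functions on $\R^k$ will refer to the law of $G_1$. Define $r_0$ by $na(r_0)=1$. Then $n\asymp r_0e^{r_0^2/2}$ and $r_0^2\sim2L$. We will use that $1-a(r)\le0.8r$ and
\begin{equation}\label{eq:layer}
W_\infty=k\int_0^\infty\sigma\{\theta\colon|\G\theta|_\infty\le r\}\,r^{-k-1}dr .
\end{equation}

\subsection{The case $k/\log n\to\infty$}
Let $\nu$ be the probability measure proportional to $r^{-k-1}(1-a(r))^ndr$. Its normalizing constant is at least $cr_0^{-k}/k$. By \eqref{eq:layer},
\[
\ov W_\infty=\int\Lambda_r\,\nu(dr),\qquad\Lambda_r=\frac{\sigma\{\theta\colon|\G\theta|_\infty\le r\}}{(1-a(r))^n},\qquad\|\Lambda_r\|_2\le(1-a(r))^{-n/2}.
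\]
Put $\delta=1/20$ and define $r_1$ by $na(r_1)=\delta^2k/8$. Then $r_1\sim r_0$, because $k=n^{o(1)}$. For a small fixed $\epsilon>0$ we have $na(r)\ge n^\epsilon$ when $r\le(1-\epsilon)r_0$. Splitting the integral at $1$ and $(1-\epsilon)r_0$, we get
\[
\int_0^{r_1}(1-a)^{-n/2}d\nu\le Ck\Big(r_0^k\,0.8^{n/2}+r_0^ke^{-n^\epsilon/2}+(1-\epsilon)^{-k}e^{-\delta^2k/16}\Big)\le e^{-ck}.
\]
This is negligible, so the levels $r<r_1$ can be discarded.

Let $r\ge r_1$. The Hoeffding decomposition of $\Lambda_r$ is
\[
\Lambda_r=1-\sum_{i=1}^n\frac{\psi_r(G_i)-a(r)}{1-a(r)}+R_r,\qquad\E R_r^2=\iint\big((1+b)^n-1-nb\big)\,d\sigma\,d\sigma .
\]
Here $(1-a(r))^2\,b(\theta,\theta')$ is the covariance of the indicators of $\{|\langle G_1,\theta\rangle|>r\}$ and $\{|\langle G_1,\theta'\rangle|>r\}$. The integrand is at most $\min(1,n^2b^2)e^{n|b|}$, and $n|b|\le2na(r)\le\delta^2k/4$. The pairs with $|\langle\theta,\theta'\rangle|>\delta$ have measure at most $2e^{-\delta^2k/2}$, so their contribution is negligible.

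If $j\le3$ unit vectors $\theta_i$ have pairwise inner products in $[-\delta,\delta]$, then a union bound over the sums $\sum_i\pm\theta_i$ gives
\[
\p\Big(\min_{i\le j}|\langle G_1,\theta_i\rangle|>r\Big)\le2^j\exp\Big(-\frac{jr^2}{2(1+2\delta)}\Big)\le n^{-0.9j}.
\]
Taking $j=2$ and $j=3$, we obtain $\|R_r\|_2\le Cn^{-0.8}$ and $\|\psi_r\|_3\le Cn^{-0.9}$. By Lemma \ref{le:lin}, the variable $\ov W_\infty-\ov W_2$ equals $\sum_{i\le n}\xi(G_i)$ up to an error $O(n^{-0.8})$ in $L_2$, where
\[
\xi(x)=\frac{|x|^2-k}{2n}-\int_{r_1}^\infty\frac{\psi_r(x)-a(r)}{1-a(r)}\,\nu(dr),\qquad\|\xi\|_3\le Cn^{-0.9}.
\]
To bound $\|\xi\|_2$ from below, we test $\xi$ against $\He_4(x_1)$. The conditional expectation of $\He_4(\langle G_1,e_1\rangle)$ given $\langle G_1,\theta\rangle$ is $\theta_1^4\He_4(\langle G_1,\theta\rangle)$. Also $\He_4\ge1$ outside $[-r_1,r_1]$. Therefore
\[
\sqrt{24}\,\|\xi\|_2\ge\frac3{k(k+2)}\int_{r_1}^\infty a\,d\nu\geq n^{-1-o(1)}.
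\]
In the last step we used that $\nu(r>(1+\epsilon)r_0)\le C(1+\epsilon)^{-k}\to0$ for every $\epsilon>0$. So the error is $o(\sqrt n\|\xi\|_2)$. The Lyapunov ratio $n^{-1/2}\|\xi\|_3^3/\|\xi\|_2^3$ is at most $n^{-0.2+o(1)}$, and the Central Limit Theorem follows.

\subsection{The case $2\le k\le C\log n$}
Put $\psi=\psi_{r_0}$, $B=n\E\psi^2$ and $\tau=r_0^2/k$. Passing to a subsequence, we may assume that $\tau\to\tau_\infty\in(0,\infty]$. The assumption $k\ge2$ enters through the next lemma.

\begin{lemma}\label{le:lyap}
$B\ge n^{-1+c}$ and $n\E\psi^3=o(B^{3/2})$.
\end{lemma}

\begin{proof}
Let $E=\{|G_1|^2\ge r_0^2+k-1\}$. By Bernstein's inequality $\p(E)\le n^{-c}$. By rotational invariance $\E\psi\mathbf 1_E\ge a(r_0)\p(\chi^2_{k-1}\ge k-1)\ge c/n$. The first claim follows from $\E\psi^2\ge(\E\psi\mathbf 1_E)^2/\p(E)$.

Regard $\psi$ as an increasing function of $v=|x|^2$, and let $\chi$ be the density of $|G_1|^2$. For $v>r_0^2$, $\psi(v)$ is proportional to
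\[
J(y)=\int_0^yx^{b-1}(1-x)^{-1/2}dx,\qquad y=1-\frac{r_0^2}v,\quad b=\frac{k-1}2 .
\]
Differentiating $y^b(1-y)^{-1/2}$ shows that this function is at most $(b+\frac y{2(1-y)})J(y)$. Equivalently, $J'/J\le b/y+1/(2(1-y))$. Writing $v=ks$ with $s>\tau$, we deduce that
\begin{equation}\label{eq:logder}
2\frac d{dv}\log(\psi^3\chi)\le\frac1s\Big(\frac{3\tau}{s-\tau}+1+\frac1k\Big)-1 .
\end{equation}
The right-hand side decreases in $s$. By Stirling's formula,
\[
n\chi(ks)\asymp\frac{\sqrt\tau}s\exp\Big(\frac k2(\tau+1+\log s-s)\Big).
\]
We now choose $s_0>\tau$ such that $n\chi(ks_0)\to\infty$ and the right-hand side of \eqref{eq:logder} at $s_0$ is at most $-c$.

If $\tau_\infty=\infty$, take $s_0=\tau+5$. Then $n\chi(ks_0)\ge c\sqrt\tau$ because $k\ge2$, and the right-hand side of \eqref{eq:logder} is at most $-2/5$. If $\tau_\infty<\infty$, then $k\to\infty$. Let $s_1>1$ solve $s_1-1-\log s_1=\tau_\infty$. The inequality $3\tau_\infty/(s_1-\tau_\infty)+1<s_1$ is equivalent to $\log s_1>2(s_1-1)/(s_1+2)$. This holds, since $\log s\ge2(s-1)/(s+1)$ for $s\ge1$. So any fixed $s_0$ slightly below $s_1$ works.

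Put $v_0=ks_0$. Since $\chi'/\chi\ge-1/2$, we have $\E\psi^2\ge2\psi(v_0)^2\chi(v_0)$. By \eqref{eq:logder},
\[
\E\psi^3\le\psi(v_0)\E\psi^2+C\psi(v_0)^3\chi(v_0)\le C\psi(v_0)\E\psi^2\le C(\E\psi^2)^{3/2}\chi(v_0)^{-1/2}.
\]
Thus $n\E\psi^3/B^{3/2}\le C(n\chi(v_0))^{-1/2}\to0$.
\end{proof}

To compare different levels, we use the variable $z=(r^2-r_0^2)/2$.

\begin{lemma}\label{le:compare}
For $j=1,2,3$ we have $\|\psi_r\|_j\le\omega(r)\|\psi\|_j$, where $\omega=e^{-z/6}$ for $z\ge0$ and $\omega=Ce^{C|z|}$ for $z<0$.
\end{lemma}

\begin{proof}
We have $\E\psi_r^j=\p(\min_{i\le j}|\langle G_1,\theta_i\rangle|>r)$, with independent uniform $\theta_i$. Given the $\theta_i$, we may embed their span isometrically in $\R^3$ and replace $G_1$ by a standard Gaussian vector $Y$ in $\R^3$. With $\ell=r/r_0$, scaling gives
\[
\E\psi_r^j=\ell^3\,\E\, e^{(1-\ell^2)|Y|^2/2}\ind{\min_i|\langle Y,\theta_i\rangle|>r_0}.
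\]
If $\ell\ge1$, this is at most $\ell^3e^{-z}\E\psi^j\le e^{-z/2}\E\psi^j$. If $\ell<1$, put $\vartheta=2(1-\ell^2)=4|z|/r_0^2$. Then $\E\psi_r^j\le C(\E\psi^j)^{1-\vartheta}$, by H\"older's inequality when $\vartheta<1$ and trivially otherwise. Finally $\E\psi^j\ge n^{-3}$ and $n^{3\vartheta}\le e^{C|z|}$.
\end{proof}

On $[1,\infty)$ consider the measures
\[
m_0(dr)=r_0^{k+2}r^{-k-1}dr=(r_0/r)^{k+2}dz,\qquad m(dr)=e^{-na(r)/4}m_0(dr).
\]
For $z\le0$ we have $na(r)\ge e^{|z|}$, because $e^{r^2/2}a(r)$ decreases. Treating $r\ge r_0/2$ and $r<r_0/2$ separately, we also get $(r_0/r)^{k+2}\le Ce^{Cz^2}$. Hence
\begin{equation}\label{eq:weights}
\int(\omega+\omega^2)\,dm\le C,\qquad\int dm\le CL .
\end{equation}
For $y=(r,\theta)$ let $A_y=\{x\colon|\langle x,\theta\rangle|>r\}$, and define
\[
F_j=\int\ind{G_1,\dots,G_j\notin A_y}\,(m_0\otimes\sigma)(dy).
\]
Let $N$ be an independent Poisson variable with mean $n$. Then $F=F_N$ is a function of a Poisson process whose intensity $\lambda$ is $n$ times the Gaussian measure. Put $b(y,y')=\lambda(A_y\cap A_{y'})$. By rotational invariance and Lemma \ref{le:compare}, for every $\theta$,
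\begin{equation}\label{eq:b}
\int b(y,y')\,\sigma(d\theta')=n\E\psi_r\psi_{r'}\le B\,\omega(r)\omega(r').
\end{equation}
For $z\in[-1,0]$ we have $\psi_r\ge\psi$ and $na(r)\le C$. Restricting to such levels and using $e^b-1\ge b$, we get
\[
\Var F=\iint e^{-na(r)-na(r')}\big(e^{b(y,y')}-1\big)\,d(m_0\otimes\sigma)^2\ge cB .
\]

The process misses $A_y$ with probability $e^{-na(r)}$. So Minkowski's inequality gives
\[
\|D_xF\|_4\le\tilde\psi(x):=\int\psi_r(x)\,m(dr),\qquad\|D^2_{x,x'}F\|_4\le\int\ind{x,x'\in A_y}\,(m\otimes\sigma)(dy).
\]
Insert these bounds into $J_1$ and $J_2$, and integrate over $x_1,x_2,x_3$ first. In $J_2$, bound the $\lambda$-measure of $\bigcap_{i\le4}A_{y_i}$ by $b(y_2,y_3)$. Using \eqref{eq:b} and \eqref{eq:weights}, we obtain
\[
J_1,J_2\le\int b(y_1,y_2)b(y_2,y_3)b(y_3,y_4)\,d(m\otimes\sigma)^4\le CB^3 .
\]
By Lemma \ref{le:compare} and \eqref{eq:weights}, $\|\tilde\psi\|_j\le C\|\psi\|_j$ for $j\le3$. In particular $J_3\le Cn\E\psi^3$. Also $B^2\le n\E\psi\cdot n\E\psi^3=n\E\psi^3$. So the right-hand side of \eqref{eq:LPS} is at most $Cn\E\psi^3/B^{3/2}$. It tends to zero by Lemma \ref{le:lyap}.

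It remains to return from $F$ to $\ov W_\infty-\ov W_2$. Let $j\ge n/2$ and $l\ge0$. Applying Minkowski's inequality conditionally on $G_{j+1},\dots,G_{j+l}$, we get
\[
\|F_j-F_{j+l}\|_2\le\Big\|\sum_{i=j+1}^{j+l}\tilde\psi(G_i)\Big\|_2\le C\Big(\frac ln+\sqrt{\frac{lB}n}\Big).
\]
Since $F_j\le r_0^{k+2}$ for all $j$ and $\p(N<n/2)\le e^{-cn}$, it follows that
\[
\|F-F_n\|_2\le C\big(n^{-1/2}+n^{-1/4}\sqrt B\big)=o(\sqrt B).
\]
By \eqref{eq:layer}, $F_n$ differs from $r_0^{k+2}W_\infty/k$ only by the contribution of the levels $r<1$. Its $L_2$ norm is at most $r_0^{k+2}\,0.8^{n/2}$, which is negligible. Hence $W_\infty$ satisfies the Central Limit Theorem.

Finally, $\E F_n\le CL$ by \eqref{eq:weights}. So the standard deviation of $\ov W_\infty$ is at least $c\sqrt B/L\ge n^{-1/2+c}$. This dominates $\|\ov W_2-1\|_2\le n^{-1/2+o(1)}$, and therefore $\ov W_\infty-\ov W_2$ satisfies the Central Limit Theorem as well.

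\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:CLT} and \ref{thm:var}]
It suffices to show that every subsequence has a further subsequence along which the assertions hold. We can choose it so that either $k\ge n^\varepsilon$ for some $\varepsilon>0$, or $k=n^{o(1)}$. In the second case we can also arrange that $k/\log n$ is bounded or tends to infinity. These cases are covered by Sections \ref{sec:large}--\ref{sec:cube}. The last claim of Theorem \ref{thm:var} follows in the same way, since $|\kappa_p(a)|\asymp a$ for $p<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
We have $V/\Vol_k(B_p^k)=I/Z(0)^k$. As $t\to0^+$,
\[
\log\frac{Z(t)}{Z(0)}=-v_0t+\frac{2+\kappa(0)}2v_0^2t^2+O(t^3).
\]
For fixed $d$, Laplace's method and Stirling's formula give
\begin{align*}
\int_0^\infty t^{d/2-1}Z(t)^ndt&=\frac{Z(0)^n\Gamma(d/2)}{(nv_0)^{d/2}}\Big(1+\frac{(2+\kappa(0))d(d+2)}{8n}+O(n^{-2})\Big),\\
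\frac{\Gamma(n/2)}{\Gamma(k/2)}&=\Big(\frac n2\Big)^{d/2}\Big(1-\frac{d(d+2)}{4n}+O(n^{-2})\Big).
\end{align*}
By \eqref{eq:mom} with $r=1$,
\[
\frac{\E I}{Z(0)^k}=a_{p,d}\Big(1+\frac{d(d+2)\kappa(0)}{8n}+O(n^{-2})\Big).
\]
Since $\kappa_p(k/n)\to\kappa(0)$, the corollary follows from Theorems \ref{thm:CLT} and \ref{thm:var}.
\end{proof}

\end{document}
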